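\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\REV}{REV}
\DeclareMathOperator{\interior}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\B}{\mathbb{B}}

\title{How Large Are Optimal Menus?\\ Discriminatory Pricing in Random Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A monopolist sells $n$ goods to $N$ buyers drawn at random from a population. With one good, a single price is optimal in every such market. With two or more goods, we show that the optimal menu almost surely grows without bound in $N$. This holds for every positive Lipschitz population density, even if the population itself is best served by a single bundle. With three or more goods the growth is polynomial and survives any fixed setup cost per variety. If, in addition, the population has a finite and nondegenerate optimal menu, we determine the rate. Up to logarithmic factors, a setup cost $\kappa$ between $N^{-1/(n+1)}$ and $N^{1/3}$ leads to $(N/\kappa^3)^{n/(n+4)}$ varieties, and lower costs lead to at least $N^{n/(n+1)}$.
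\end{abstract}

\section{Introduction}

A firm whose product has several attributes must decide how many versions of it to sell. For one attribute and linear values, theory gives a short answer: one version at one price (Myerson, 1981; Riley and Zeckhauser, 1983). For several attributes, some distributions of buyers call for infinitely many versions (Daskalakis, Deckelbaum, and Tzamos, 2017). Lahr, Niemeyer, and Pycia (2026) recently proved that such distributions are generic in the sense of Baire category. They conclude that, for generic distributions, menus grow without bound as the cost of a variety falls.

Two questions remain. Are large menus \emph{likely}? A Baire generic set can have probability zero, so genericity alone does not say that a seller should expect to need one. And \emph{how} large will menus be? Divergence without a rate does not tell us whether halving the cost of a variety adds one item or doubles the product line.

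We answer both questions for finite markets. The seller faces $N$ buyers whose values for $n$ goods are drawn from a population density. She knows the resulting distribution of values but must post the same menu to everyone. Values are linear and production is free, so screening is the only reason to differentiate.

Our first result is that large menus occur with probability one. For \emph{every} positive Lipschitz density and every $n\ge2$, the size of the optimal menu almost surely tends to infinity with $N$. For $n\geq 3$ it is at least of order $N^{(n-2)/(n+1)}/\log N$. No genericity assumption is needed. The population may be uniform, its values may be independent, and its own optimal menu may be a single bundle.

Our second set of results introduces a setup cost $\kappa$ per variety. For $n\ge3$ and every such density, the menu still grows polynomially, even if $\kappa$ grows almost as fast as $N^{1/3}$. If the population has a finite optimal menu that satisfies a second-order condition, we find the exact exponents. Over a wide range of costs, and up to logarithmic factors,
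\[
\text{optimal number of varieties}\;=\;\Bigl(\frac{N}{\kappa^{3}}\Bigr)^{n/(n+4)} .
\]
The exponents do not depend on the shape of the population or on its optimal menu. With four goods, for instance, the product line scales like $\sqrt N$ and like $\kappa^{-3/2}$.

Where does this variety come from? At the boundary between two market segments the seller is indifferent at the margin. She can therefore widen the boundary into a thin band, served by intermediate varieties, at a second-order loss. In a finite market, buyers are scattered unevenly across this band. Each intermediate variety takes some buyers from cheaper neighbors and some from dearer ones, and the seller offers it only when the first group happens to outweigh the second. A finer product line gives her more of these options, each worth less. With one good the options lose value faster than they multiply. With two goods the effects balance, and from three goods on their number wins.

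\paragraph{Related Literature.}
The closest work is Lahr, Niemeyer, and Pycia (2026), and we borrow their idea of opening a boundary between segments at second-order cost. They then \emph{design} a perturbation of the distribution that rewards the new items. Here the perturbation is sampling noise, which we cannot choose, and we must defeat all small menus even though the seller picks her menu after seeing that noise. Manelli and Vincent (2007) and Lahr and Niemeyer (2024) study which mechanisms are optimal for \emph{some} distribution.

Quantitative work on menu size concerns worst cases or specific examples. This includes Hart and Nisan (2019), Babaioff, Gonczarowski, and Nisan (2017), and Gonczarowski (2018), as well as the recent linear bound of Lin, Shi, and Xie (2026) for a fixed relative loss and many independent goods. Psomas, Schvartzman, and Weinberg (2019) ask whether revenue gaps between simple and optimal mechanisms survive random perturbations of values. Work on sample complexity (Dughmi, Han, and Nisan, 2014; Gonczarowski and Weinberg, 2021) asks how a learned mechanism performs out of sample. We know of no earlier growth rate for the optimal menu of a random market.

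Several of our tools come from probability and convex geometry. Trading a quadratic loss against local fluctuations is the logic of cube-root asymptotics (Kim and Pollard, 1990). The multiscale construction for two goods adapts Ajtai, Koml\'os, and Tusn\'ady (1984), and centered sections of convex functions are due to Caffarelli (1992). Our upper bound uses chaining with brackets, the entropy estimate of Bronshtein (1976), and a decomposition of polyhedra like those used in convex regression (Han and Wellner, 2016; Kur, Gao, Guntuboyina, and Sen, 2020).

Section~\ref{sec:model} sets up the model, Section~\ref{sec:free} treats free varieties, and Section~\ref{sec:costs} treats setup costs. Proofs are in the appendices.

\section{Model}\label{sec:model}

There are $n\geq2$ goods or attributes. An \textbf{item} $(q;p)$ consists of an allocation $q\in[0,1]^n$ and a price $p\in[0,n]$. It gives a buyer of type $\theta\in\Theta=[0,1]^n$ utility $q\cdot\theta-p$. A \textbf{menu} $M$ is a closed set of items containing the outside option $(\mathbf 0;0)$, and $|M|$ is its \textbf{size}. Each buyer takes a favorite item and resolves ties in favor of the higher price. We write $u_M(\theta)$ for the buyer's utility and $t_M(\theta)$ for the payment. Every incentive compatible and individually rational mechanism with non-negative payments and $k$ outcomes (counting the outside option) earns at most what some menu of size $k$ earns. Our lower bounds therefore apply to all mechanisms.

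The \textbf{population} is a strictly positive, Lipschitz continuous density $f$ on $\Theta$. Let
\[
\REV(M)=\int_\Theta t_M f,\qquad \REV^*=\max_M\REV(M).
\]
Types $\theta^1,\theta^2,\dots$ are drawn independently from $f$, and the \textbf{market} of size $N$ consists of the first $N$ of them. The seller knows these $N$ types but not who has which. Her total revenue is
\[
R_N(M)=\sum_{i=1}^N t_M(\theta^i),
\]
and $R_N^{\le k}$ denotes its maximum over menus of size at most $k\le\infty$.

Each item costs $\kappa\ge0$ to set up. A menu is \textbf{optimal at cost $\kappa$} if it maximizes $R_N(M)-\kappa|M|$, with the convention $0\cdot\infty=0$. This is the model of Lahr, Niemeyer, and Pycia (2026), with the empirical distribution as the type distribution and a linear menu-size cost of $\kappa/N$ per transaction. An optimal menu exists, since $N+1$ items suffice and $R_N$ is upper semicontinuous in them.

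A property holds \textbf{eventually} if, with probability one, it holds for all sufficiently large $N$. Constants depend only on $n$ and $f$.

\section{The Likelihood of Complex Menus}\label{sec:free}

We begin with free varieties.

\begin{theorem}\label{thm:free}
For every population there is $c>0$ such that, eventually, every revenue-maximizing menu has size at least
\[
c\log N\quad\text{if }n=2,\qquad\qquad \frac{c\,N^{(n-2)/(n+1)}}{\log N}\quad\text{if }n\ge3 .
\]
\end{theorem}

\begin{proof}
See Appendix~\ref{app:three} for $n\ge3$ and Appendix~\ref{app:two} for $n=2$.
\end{proof}

The exponent tends to one as $n$ grows. With many attributes, the number of market segments is thus nearly as large as the number of buyers on a logarithmic scale, although all buyers face the same prices.

The theorem is not a consequence of Baire genericity. A finite market always has a finite optimal menu, so it belongs to the exceptional set of the genericity theorem. Continuity of revenue does imply divergence when the population itself needs an infinite menu, but it is silent when the population does not. In the other direction, empirical distributions converge weakly to $f$. Theorem~\ref{thm:free} therefore shows, for every $n\ge2$ and every $k$, that the distributions requiring more than $k$ items are weakly dense.

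\subsection*{Proof Sketch}

The following calculation is heuristic, but it explains all the exponents in the paper.

Suppose two adjacent segments pay prices that differ by a constant. Replace their common boundary with a band of width $H$, and fill the band with an $n$-dimensional grid of $m$ intermediate items. Expected revenue falls by about $NH^2$. Each new item serves about $NH/m$ buyers, and neighboring items differ in price by about $m^{-1/n}$. The revenue effect of including one item is therefore a random variable of size $m^{-1/n}\sqrt{NH/m}$. By keeping only the favorable items, the seller gains about
\begin{equation}\label{eq:heur}
\sqrt{NH}\;m^{1/2-1/n}-NH^2 .
\end{equation}
The exponent of $m$ is negative for one good, zero for two, and positive for three or more. For $n\ge3$, the best $H$ yields $N^{1/3}m^{\gamma}$, and refinement stops paying once each item has a single buyer, which occurs at $m\approx K$. Here and below,
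\[
\gamma=\frac{2(n-2)}{3n},\qquad K=N^{n/(n+1)} .
\]

Two obstacles stand between \eqref{eq:heur} and a proof. First, a candidate menu need not have a clean boundary with a large price jump, because its payments may rise through many small steps along curved surfaces. We deal with this by smoothing all boundaries at once. In suitable coordinates the payment is a partial derivative of a convex function, and we convolve this function in that one direction, with a bandwidth that is strictly convex in the others. The result is a menu that is curved in every direction wherever payments rise. A constant fraction of the buyers there can then be sold a dearer item that attracts nobody else.

Second, the candidate menu is itself adapted to the sample, and smoothing destroys that adaptation. We show that any \emph{fixed} menu can be improved except with a probability so small that a union bound covers all short menus. With two goods, one grid is not enough for this. We superimpose logarithmically many grids, which gains a factor $\sqrt{\log N}$, and we try logarithmically many bandwidths.

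\begin{remark}[Learned Menus]
Theorem~\ref{thm:free} also applies to a seller who maximizes empirical revenue on $N$ past observations. However simple the population's optimal menu is, her estimate of it becomes ever longer as data accumulate.
\end{remark}

\section{Setup Costs and Market Size}\label{sec:costs}

We now charge for varieties. Throughout this section, $n\ge3$.

\subsection{Arbitrary Populations}

No fixed setup cost keeps menus short.

\begin{theorem}\label{thm:costs}
For every population there is $c>0$ with the following property. For each $\varepsilon\in(0,1/3]$, eventually, every menu that is optimal at some cost $\kappa\le N^{1/3-\varepsilon}$ has size at least $N^{c\varepsilon}$.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:add}.
\end{proof}

\subsection{The Growth Law}

To obtain exact rates, we consider the populations that should be least favorable to complexity. Write $\theta=r\omega$, where $r=\sum_i\theta_i$ and $\omega$ lies in the unit simplex, and let
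\[
d(M,M')=\int\ \max_{r:\,r\omega\in\Theta}\,\bigl|u_M(r\omega)-u_{M'}(r\omega)\bigr|\,d\omega .
\]
A population is \textbf{strictly simple} if there are a finite menu $M^*$ and $c>0$ such that
\begin{equation}\label{eq:soc}
\REV(M^*)-\REV(M)\ \ge\ c\,d(M,M^*)^2\qquad\text{for all menus }M .
\end{equation}
This is the counterpart of the strict second-order condition for a monopoly price. It is a real restriction, but it is not a knife-edge case.

\begin{proposition}\label{prop:open}
There is a non-empty set of populations, open in the Lipschitz norm, each of which is strictly simple with $M^*$ offering only the grand bundle and the outside option.
\end{proposition}

\begin{proof}
See Appendix~\ref{app:example}.
\end{proof}

\begin{theorem}\label{thm:law}
For every strictly simple population there are $c,A>0$ such that the following statements hold eventually.
\begin{enumerate}[label=(\roman*),nosep]
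\item For all $k$ with $(\log N)^A\le k\le\infty$,
\[
c\,N^{1/3}\min\{k,K\}^{\gamma}\ \le\ R_N^{\le k}-R_N(M^*)\ \le\ (\log N)^A\,N^{1/3}\min\{k,K\}^{\gamma}.
\]
\item For all $\kappa\in[N^{-1/(n+1)},N^{1/3}]$, the size of every optimal menu is within a factor $(\log N)^A$ of $(N/\kappa^3)^{n/(n+4)}$.
\item For all $\kappa\in[0,N^{-1/(n+1)}]$, every optimal menu has size at least $N^{n/(n+1)}/(\log N)^A$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:law}.
\end{proof}

Part (i) gives the return to variety at every menu size. It is a power law with diminishing returns, and it saturates at about $K$ items. Total gains are then of order $N^{(n-1)/(n+1)}$, up to logarithms. They vanish per buyer, but they are large relative to a setup cost that is paid only once.

Part (ii) equates this return to the cost. The elasticity of the product line is $n/(n+4)$ with respect to market size and $-3n/(n+4)$ with respect to the setup cost. In particular, doubling the market and halving the setup cost have different effects, although both halve the cost per transaction. At $\kappa=N^{1/3}$ the menu has polylogarithmic size, so the exponent $1/3$ in Theorem~\ref{thm:costs} cannot be raised.

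\section{Conclusion}

In a large finite market with several attributes, a long menu is the almost sure outcome of screening. This is so even when the continuum model of the same market robustly recommends a single bundle. For strictly simple populations and at least three attributes, the length of the menu follows an explicit power law in market size and setup cost.

Three rates remain open. For two goods we prove only logarithmic growth. For $n\ge3$, we do not know whether the exponent $n/(n+1)$ extends from strictly simple populations to all populations. Finally, part (iii) of Theorem~\ref{thm:law} is only a lower bound. Part (i) shows that further items raise the seller's gain by at most a polylogarithmic factor, but it does not rule out that an exactly revenue-maximizing menu contains more of them.

\appendix
\section{Proofs}

We write $c,C$ for positive constants that may change from line to line, and we take $N$ large.

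\subsection{Preliminaries}

\paragraph{Poisson markets.}
We replace the $N$ buyers by a Poisson process $\Pi$ with intensity $Nf$ and show that each claim fails with probability $O(N^{-2})$. With probability at least $c/\sqrt N$ the process has exactly $N$ points, and conditional on this event it is the original market. The original failure probabilities are thus $O(N^{-3/2})$, and the Borel--Cantelli lemma applies.

Let $\G(\phi)=\sum_{\theta\in\Pi}\phi(\theta)-N\int\phi f$ and $V(\phi)=N\int\phi^2f$. We use three standard bounds, the first of which is Bernstein's inequality. For $s>0$,
\begin{align}
\Pr\bigl[|\G(\phi)|\ge s\bigr]&\le 2\exp\bigl(-c\min\{s^2/V(\phi),\,s/\|\phi\|_\infty\}\bigr),\label{eq:bern}\\
\Pr\bigl[\G(\phi)\le -s\bigr]&\le\exp\bigl(-s^2/(2V(\phi))\bigr)\qquad\text{if }\phi\ge0,\label{eq:low}\\
\Pr\Bigl[\sum X_j\le\tfrac12\sum\E X_j\Bigr]&\le\exp\Bigl(-\frac{(\sum\E X_j)^2}{8\sum\E X_j^2}\Bigr)\quad\text{for independent }X_j\ge0.\label{eq:ind}
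\end{align}
The last two follow from $e^{-x}\le1-x+x^2/2$ for $x\ge0$.

\paragraph{Coordinates.}
Represent $\theta=r\omega$ by $v=(y,z)$, where $y=-1/r$ and $z=(\omega_1,\dots,\omega_{n-1})$. Then $z$ ranges over $\Delta=\{z\ge0:\sum z_i\le1\}$. The type space becomes the polyhedron $D=\{z\in\Delta,\ y\le-\max_i\omega_i\}$, and the density becomes $g=f\,|y|^{-(n+1)}$. Since $|y|\ge1/n$ on $D$, the density $g$ is bounded and Lipschitz in $y$. We call the $y$-direction \emph{vertical} and write $\partial$ for the right derivative in $y$.

Dividing utility by $r$ identifies the item $(q;p)$ with the affine function $\ell(y,z)=q\cdot\omega(z)+py$. Every affine function on $\R^n$ has this form for a unique $(q;p)\in\R^{n+1}$, and we call it \emph{feasible} if $(q;p)$ is an item. Adding to $\ell$ an affine function of $z$ with values in $[0,\delta]$ on $\Delta$ leaves $p$ unchanged and raises each $q_i$ by an amount in $[0,\delta]$. A menu defines a convex function on $\R^n$,
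\[
U_M=\max_{\ell\in M}\ell,\qquad\text{with}\qquad U_M=u_M/r\ \text{ on }D\quad\text{and}\quad t_M=\partial U_M .
\]

Suppose $\psi=U_{M'}-U_M\ge0$. Integrating by parts in $y$, and dropping the non-negative boundary term, gives $\int_D g\,\partial\psi\ge-C\int_D\psi$. Hence
\begin{equation}\label{eq:cost}
R_N(M')-R_N(M)\ \ge\ \G(\partial\psi)-CN\int_D\psi .
\end{equation}
If $\psi$ and $\psi'$ are two such differences, and both vanish at the ends of a vertical line, then on that line
\begin{equation}\label{eq:var}
\int_\R\partial\psi\,\partial\psi'\,dy\ \le\ 2n\sup\psi ,
\end{equation}
because $\partial\psi'$ has total variation at most $2n$.

A \emph{lottery} is a convex combination of items in a menu. The first lemma rests on the familiar exclusion property (cf.\ Armstrong, 1996).

\begin{lemma}\label{lem:adm}
There are $\varepsilon_0>0$, $p_0\in(0,1)$, and a box $B=[y_1,y_2]\times Z\subset\interior D$, with $Z$ a cube, such that every menu with $\REV(M)\ge\REV^*-\varepsilon_0$ is \emph{admissible}, meaning that:
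\begin{enumerate}[label=(A\arabic*),nosep]
\item every lottery with price at most $p_0$ has $q_i\le1/2$ for all $i$;
\item $t_M(y_1,z)\le p_0/4$ and $t_M(y_2,z)>p_0$ for all $z\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $u_M$ are exactly the convex functions on $\Theta$ with $u(\mathbf 0)=0$ and gradients in $[0,1]^n$. They form a compact convex set in the sup norm. Since $t_M=\theta\cdot\nabla u_M-u_M$ almost everywhere, $\REV(M)=\Lambda(u_M)$, where
\[
\Lambda(u)=\int_{\partial\Theta}uf\,(\theta\cdot\nu)-\int_\Theta u\,\bigl((n+1)f+\theta\cdot\nabla f\bigr)
\]
and $\nu$ is the outward normal. This functional is continuous and linear, and $\Lambda(1)=-1$.

Suppose an optimal $u$ were positive on $\interior\Theta$. By monotonicity it would be positive almost everywhere on the faces $\theta_i=1$ as well. Dominated convergence would give $\Lambda((u-\tau)_+)-\Lambda(u)=-\Lambda(\min\{u,\tau\})=\tau+o(\tau)$, contradicting optimality. So every optimal $u$ vanishes at an interior point. Apply this to $\sum_j2^{-j}u_j$, where $(u_j)$ is dense in the optimal set. It follows that all optimal $u$ vanish at $b\mathbf 1$, for a common $b>0$.

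By compactness, given $p_0$, we can choose $\varepsilon_0\le\REV^*/2$ so that all menus in question have $u_M(b\mathbf 1)\le p_0$. Their lotteries with $p\le p_0$ then satisfy $\sum_iq_i\le2p_0/b$. Moreover, $\REV(M)\le Cu_M(\mathbf 1)$. So $u_M\ge b'$ on a neighborhood of $\mathbf 1$, where $b'>0$ and the neighborhood do not depend on $M$ or $p_0$.

Choose $p_0$ with $2p_0/b<\min\{1/2,b'\}$. Then (A1) holds, and all types in the neighborhood pay more than $p_0$. Place $\{y_2\}\times Z$ in this neighborhood and set $y_1=-4/p_0$. Types with $y=y_1$ have total value $p_0/4$, which gives (A2).
\end{proof}

On a fixed neighborhood of $B$ we have $c\le g\le C$. The next lemma reduces Theorems~\ref{thm:free} and~\ref{thm:costs} to statements about a fixed menu. It uses the standard discount-and-round argument (e.g., Hart and Nisan, 2019).

\begin{lemma}\label{lem:net}
There is $C_1$ with the following property. Let $k\le K$, $m\le\infty$, and $\Gamma>0$. Suppose that for each admissible menu $M$ of size at most $k$, with probability at least $1-N^{-C_1k}$, some menu of size at most $m$ earns at least $R_N(M)+\Gamma$. Then, with probability $1-O(N^{-2})$, no menu of size at most $k$ is optimal at any cost $\kappa\le N^{1/3}$ with $\kappa m+C_1<\Gamma$.
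\end{lemma}

\begin{proof}
Given a menu, multiply its prices by $1-1/N$ and round all coordinates down to multiples of $N^{-2}$. Rounding changes utilities by at most $nN^{-2}$. Suppose a buyer moves from an item with original price $p$ to one with original price $p'$. Adding the two incentive constraints gives $p'\ge p-2n/N$. So every payment falls by at most $C/N$, and total revenue falls by at most $C$ if there are at most $2N$ buyers. The same rounding with a fixed mesh gives a fixed finite menu $M_0$ with $\REV(M_0)\ge\REV^*-\varepsilon_0/2$.

There are at most $N^{Ck}$ rounded menus of size at most $k$. By \eqref{eq:bern} and a union bound, each inadmissible one earns at least $\varepsilon_0N/4$ less than $M_0$. By hypothesis and a union bound, each admissible one can be improved by $\Gamma$. In both cases the improvement exceeds the rounding loss plus the setup cost of the better menu.
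\end{proof}

\subsection{Smoothing a Menu}

Fix a finite admissible menu $M$, write $U=U_M$ and $t=t_M$, and let $H>0$ be small. Let $\xi$ have density $\frac12e^{-|\xi|}$, and define
\[
\sigma(z)=H(1+|z|^2),\qquad \tilde U(y,z)=\E\,U\bigl(y+\sigma(z)\xi,\,z\bigr),\qquad \tilde t=\partial\tilde U,\qquad a=\partial\tilde t .
\]
On $\Delta$ we have $H\le\sigma\le2H$. So there is a constant $A_0$ such that, for $z\in\Delta$,
\begin{equation}\label{eq:near}
t(y-A_0H,z)-p_0/24\ \le\ \tilde t(y,z)\ \le\ t(y+A_0H,z)+p_0/24 .
\end{equation}
Let $\Omega=\{(y,z):z\in\interior\Delta,\ \tilde t(y,z)<p_0\}$.

\begin{lemma}\label{lem:smooth}
\begin{enumerate}[label=(\alph*),nosep]
\item $\tilde U$ is convex, $0<a\le n/(2H)$, and $\log a$ is $1/H$-Lipschitz in $y$. At each $v=(y,z)$ there is a supporting plane $\ell_v$ with
$\tilde U(y',z')\ge\ell_v(y',z')+H^2a(v)|z'-z|^2$ for all $(y',z')$.
\item Any plane that supports $\tilde U$ at a point of $\Omega$ is feasible, and it remains so when raised by a constant in $[0,1/4]$.
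\item Let $\hat M$ be the closure of the union of $M$ and these supporting planes. Let $\hat U=U_{\hat M}$ and $\psi_H=\hat U-U$. Then $\hat U\le\tilde U$, with equality on the open set $\Omega$. On each vertical line over $\Delta$, the function $\psi_H$ vanishes at both ends, $0\le\psi_H\le nH$, and $\int\psi_H\,dy\le4nH^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a vertical line, $U=\mathrm{const}+\sum_jJ_j(y-Y_j)_+$, with price jumps $J_j>0$ that sum to at most $n$. Put $e_j=|y-Y_j|/\sigma$ and $F(v)=\E[\xi\,t(y+\sigma\xi,z)]$. Direct integration gives
\[
\tilde U-U=\frac\sigma2\sum_jJ_je^{-e_j},\qquad a=\frac1{2\sigma}\sum_jJ_je^{-e_j},\qquad F=\frac12\sum_jJ_j(1+e_j)e^{-e_j}.
\]
This yields the claims about $a$, and also $Ha\le F\le n/2$.

Let $\ell^\xi$ be the item chosen at $(y+\sigma(z)\xi,z)$. The lottery $\bar\ell=\E\ell^\xi$ has price $\tilde t(v)$. For all $(y',z')$,
\[
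\tilde U(y',z')\ \ge\ \E\,\ell^\xi\bigl(y'+\sigma(z')\xi,z'\bigr)\ =\ \bar\ell(y',z')+F(v)\,\sigma(z'),
\]
with equality at $v$. Since $\sigma(z')=H(1-|z|^2+2z\cdot z')+H|z'-z|^2$, the plane
\[
\ell_v(y',z')=\bar\ell(y',z')+F(v)H\,(1-|z|^2+2z\cdot z')
\]
has the property in (a). Having a supporting plane everywhere, $\tilde U$ is convex. Its partial derivative $\tilde t$ is then continuous, so $\Omega$ is open.

For $z\in\Delta$, the plane $\ell_v$ is a lottery whose allocation has been raised by amounts in $[0,3nH/2]$. Planes of this form make up a compact convex set. Every supporting plane over $\interior\Delta$ is a convex combination of limits of tangent planes at nearby points of differentiability, so it also has this form. Now (b) follows from (A1). Part (c) follows from $U\le\hat U\le\tilde U$ and the formula for $\tilde U-U$.
\end{proof}

By \eqref{eq:cost} and \eqref{eq:var},
\begin{equation}\label{eq:hat}
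R_N(\hat M)-R_N(M)\ge\G(\partial\psi_H)-CNH^2,\qquad V(\partial\psi_H)\le CNH .
\end{equation}

\subsection{Three or More Goods}\label{app:three}

\begin{proof}[Proof of Theorem~\ref{thm:free} for $n\ge3$]
Fix a finite admissible menu $M$. For a small constant $\varepsilon$ chosen in Step 4, set
\[
H=\varepsilon N^{-1/(n+1)},\qquad h=(H^{n-1}/N)^{1/n}=\varepsilon^{-1-1/n}H^2,\qquad \rho=\sqrt n\,h/H .
\]
Then $h/H\to0$, and $Nh\rho^{n-1}$ is a constant. The constants in Steps 1--3 do not depend on $\varepsilon$.

Call $v=(y,z)$ \emph{eligible} if $z\in Z$ and $p_0/3\le\tilde t(v)\le p_0/2$. By (A2) and \eqref{eq:near}, eligible points lie within $A_0H$ of $B$. As $\tilde t$ is $n/(2H)$-Lipschitz in $y$, the segment from an eligible $v$ to $(y+3h,z)$ lies in $\Omega$.

\paragraph{Step 1: a dearer item for an eligible buyer.}
Fix an eligible $v=(y,z)$. Let $p=\tilde t(y+h,z)$ and $a_0=a(y+h,z)$, and define
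\[
b(z')=\min_{y'}\bigl[\tilde U(y',z')-py'\bigr],\qquad \eta=\tilde U(v)-py-b(z).
\]
The minimum is attained because $p$ lies strictly between the lowest and the highest price in $M$. The function $b$ is convex. At $z'=z$ the minimizer is $y+h$, and $a\in[a_0/2,2a_0]$ within vertical distance $2h$ of it. Therefore
\begin{equation}\label{eq:chord}
0<\eta\le a_0h^2\le\tilde U(y+3h,z)-p(y+3h)-b(z).
\end{equation}
By Lemma~\ref{lem:smooth}(a), there is a vector $\zeta_0$ such that, for all $e\in\R^{n-1}$,
\begin{equation}\label{eq:parab}
b(z+e)\ge b(z)+\zeta_0\cdot e+a_0H^2|e|^2 .
\end{equation}

Among the affine functions $\alpha(z+e)=b(z)+\eta+\zeta\cdot e$, choose (measurably in $v$) one that minimizes $\int(\alpha-b)_+$. The integral is finite by \eqref{eq:parab}. It tends to infinity with $|\zeta|$, because its integrand is at least $(\zeta\cdot e)_+$ for small $e$. The first-order condition says that $z$ is the centroid of the convex set $S'=\{b<\alpha\}$. Define
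\[
\ell(y',z')=py'+\alpha(z'),\qquad S(v)=\{\hat U<\ell\}.
\]
Then $\ell(v)=\tilde U(v)=\hat U(v)$. So buyer $v$ is willing to take $\ell$, and doing so raises the payment by $\delta(v)=\tilde t(y+h,z)-\tilde t(y,z)$.

\paragraph{Step 2: the item is feasible and attracts few types.}
A bounded convex set in $\R^{n-1}$ with centroid $z$ that contains $z+e$ also contains $z-e/(n-1)$ (Schneider, 2014, Section 2.3). By \eqref{eq:parab},
\[
(\alpha-b)(z+e)+a_0H^2|e|^2\ \le\ \eta+(\zeta-\zeta_0)\cdot e\qquad\text{for all }e .
\]
Let $z+e\in S'$. Applying this inequality at $-e/(n-1)$ gives $(\zeta-\zeta_0)\cdot e<(n-1)\eta$. Applying it at $e$ then gives
\[
|e|<\rho,\qquad (\alpha-b)(z+e)\le n\eta\le Ch^2/H .
\]
In particular, $S'$ is compactly contained in $\interior\Delta$. The plane $\ell-\max(\alpha-b)$ supports $\tilde U$ at a point over $S'$ at which $\tilde t=p<p_0$. So $\ell$ is feasible by Lemma~\ref{lem:smooth}(b).

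For $z'\in\interior\Delta$, the minimizer defining $b(z')$ lies in $\Omega$. Hence $b(z')$ is also the minimum of the convex function $y'\mapsto\hat U(y',z')-py'$. The projection of the convex set $S(v)$ therefore meets $\interior\Delta$ in $S'$, and so it equals $S'$. The length of the vertical chord of $S(v)$ is concave on $S'$, and by \eqref{eq:chord} it is at most $3h$ at the centroid. Jensen's inequality gives
\[
|S(v)|\le3h|S'|\le Ch\rho^{n-1}\le C/N .
\]
Thus $S(v)$ contains no buyer with probability at least $c$.

\paragraph{Step 3: adding up the gains.}
Partition $Z$ into congruent cubes $P$ with side between $4\rho$ and $8\rho$. Their number is of order $Nh$. Consider each eligible buyer $v$ whose $z$ lies in the concentric cube of half the side of some $P$, and add the item of Step 1 to $\hat M$ whenever $S(v)$ contains no buyer. No buyer's utility changes, so no payment falls. Each selected buyer pays at least $\delta(v)$ more.

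Let $X_P$ be the sum of these $\delta(v)$ in the column $\R\times P$. The sets $S(v)$ stay inside their columns, so the $X_P$ are independent. On each vertical line over $Z$, the integral of $\delta$ over the eligible interval is at least $h(p_0/6-o(1))$. The Mecke formula (Last and Penrose, 2017, Theorem 4.1) gives $\E X_P\ge cNh\rho^{n-1}\ge c$.

Also, $X_P$ is at most the sum of $\delta$ over all buyers in the column. Since $\delta\le n$ and $\int_\R\delta\,dy\le nh$, this gives $\E X_P^2\le C$. By \eqref{eq:ind}, there is $c_1>0$ such that $\sum_PX_P\ge c_1Nh$ except with probability $e^{-cNh}$.

\paragraph{Step 4: conclusion.}
Choose $\varepsilon$ so that the term $CNH^2$ in \eqref{eq:hat} is at most $c_1Nh/4$. By \eqref{eq:bern}, $|\G(\partial\psi_H)|\le c_1Nh/4$ except with probability $2\exp(-cNh^2/H)$. Now $Nh^2/H$ is of order $N^{(n-2)/(n+1)}$. So $M$ can be improved by $c_1Nh/2\to\infty$, except with probability $3\exp(-cN^{(n-2)/(n+1)})$. Apply Lemma~\ref{lem:net} with $\kappa=0$ and with $k$ a small multiple of $N^{(n-2)/(n+1)}/\log N$.
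\end{proof}

\subsection{Two Goods}\label{app:two}

The next lemma adapts the lower-bound construction of Ajtai, Koml\'os, and Tusn\'ady (1984) to test functions with bounded Hessian.

\begin{lemma}\label{lem:akt}
Consider a Poisson process on $(0,1)^2$ with intensity between $cL$ and $CL$. Suppose the intensity varies by at most $1$ along each line in the first coordinate direction. Let $X$ be the supremum of $\sum_v\partial_1\Psi(v)$, summed over the points of the process, over all $\Psi\in C_c^\infty((0,1)^2)$ with $\Psi\ge0$ and $\|D^2\Psi\|_\infty\le1$. Then $X\ge0$, $\E X^2\le CL^2$, and $\E X\ge c\sqrt{L\log L}$ for large $L$.
\end{lemma}

\begin{proof}
Adding or removing a point changes $X$ by at most $C$. This gives the second-moment bound. By coupling, it also lets us assume that the intensity does not depend on the first coordinate.

Fix a non-zero $\chi\in C_c^\infty((0,1)^2)$ with $\chi\geq0$ that is symmetric about $v_1=1/2$ and non-decreasing in $v_1$ on the left half. Let $j_0=\lfloor\frac14\log_2L\rfloor$. For a dyadic square $Q\subset[\frac14,\frac34]^2$ of side $2^{-j}$, with $2\le j\le j_0$, let $\chi_Q$ be $4^{-j}$ times the copy of $\chi$ rescaled to $Q$. Let $e_Q\in\{-1,0,1\}$ be the sign of the number of points in the left half of $Q$ minus the number in the right half.

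Let $\mathcal F_j$ be generated by the counts in the squares of side $2^{-j}$. Given $\mathcal F_j$, the points of $Q$ are independent, and each is equally likely to lie in either half, independently of its value of $|\partial_1\chi_Q|$. Hence $e_Q$ is conditionally symmetric, and
\[
\E\Bigl[e_Q\sum_v\partial_1\chi_Q(v)\,\Big|\,\mathcal F_j\Bigr]\ge c\,2^{-j}\sqrt{\#Q},
\]
where $\#Q$ is the number of points in $Q$.

Put $\Psi_2=0$. Call a square $Q$ of side $2^{-j}$ \emph{active} if $\|D^2\Psi_j\|\le C_2\sqrt{j_0}$ at its center. Let $\Psi_{j+1}=\Psi_j+\sum e_Q\chi_Q$, summing over the active squares of that side. At each point, $D^2\Psi_j$ is an $(\mathcal F_j)$-martingale with bounded increments. For large $C_2$, Chebyshev's inequality shows that each $Q$ is active with probability at least $3/4$. Also $\#Q\ge cL4^{-j}$ with probability at least $3/4$. Each level therefore adds at least $c\,4^j\,2^{-j}\sqrt{L4^{-j}}=c\sqrt L$ to $\E\sum_v\partial_1\Psi_j(v)$.

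The matrix $D^2\Psi_j$ varies by at most $C\sum_{i<j}2^{i-j}\le C$ over a square of side $2^{-j}$. Looking at the last active square containing a given point, we get $\|D^2\Psi_{j_0+1}\|_\infty\le C\sqrt{j_0}$. Also $|\Psi_{j_0+1}|\le C$. Add a fixed non-negative bump, symmetric about $v_1=1/2$, that makes the function non-negative. The bump contributes zero in expectation. Dividing by $C\sqrt{j_0}$ gives $\E X\ge c\sqrt{j_0L}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free} for $n=2$]
Fix an admissible menu $M$ of size $k\le\log N$. Let $\mathcal H$ be the set of powers of two in $[N^{-2/3},N^{-1/2}]$. For $H\in\mathcal H$, put $L=N^{1/20}$ and $\rho=\sqrt{L/(NH)}$. Then $\rho L\le N^{-11/120}$.

\paragraph{Step 1: room for bumps.}
Take $\lfloor|Z|/\rho\rfloor$ consecutive intervals of length $\rho$ in $Z$. Discard the at most $2k^3$ intervals over whose closure the cells of $U$ have a vertex or a vertical edge. Over each remaining interval $P$, we have $U=\ell_0+\sum_jJ_j(y-Y_j(z))_+$, with constant jumps $J_j$ and affine $Y_j$. Therefore, over $P$,
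\[
\tilde U=\ell_0+\sum_jJ_j\,\Phi\bigl(y-Y_j(z),z\bigr),\qquad \Phi(s,z)=s_++\tfrac12\sigma(z)e^{-|s|/\sigma(z)} .
\]
The Hessian of $\Phi$ is the quadratic form
\[
e^{-|s|/\sigma}\Bigl[\frac1{2\sigma}\Bigl(ds-\frac{s\sigma'}{\sigma}\,dz\Bigr)^2+H\Bigl(1+\frac{|s|}\sigma\Bigr)dz^2\Bigr].
\]
On the strip $-(A_0+1)H<s<-A_0H$, it is at least $c_2(ds^2/H+H\,dz^2)$ for a constant $c_2>0$.

Call a kink $j$ \emph{relevant} if the price just below it is less than $p_0/2$ and the price just above it exceeds $p_0/4$. By (A2), the relevant kinks lie in $B$ and their jumps sum to at least $p_0/4$. By \eqref{eq:near}, their strips lie in $\Omega$.

\paragraph{Step 2: improving $\hat M$.}
For each $P$ and each relevant $j$, cut from the strip $\lfloor1/\rho\rfloor$ disjoint rectangles of size $H\rho\times\rho$ in the coordinates $(s,z)$, where $s=y-Y_j(z)$. Rescale each rectangle to the unit square. The buyers in it have intensity $Lg$, which varies by at most $CLH\rho\le1$ in the first coordinate. Choose $\Psi$ attaining at least half the supremum $X$ in Lemma~\ref{lem:akt}, and add $J_jc_2H\rho^2\Psi$ to $\hat U$. Call the result of all these additions $U'$, and let $\Sigma\subset\Omega$ be the compact union of their supports.

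By Step 1, each term $\Phi$ stays convex when its bumps are added. So $U'$ is locally convex and hence convex, and $\hat U\le U'\le\hat U+CH$.

Let $\ell$ support $U'$ at a point of $\Sigma$. The function $\hat U-\ell$ is non-negative outside $\Sigma$, is non-positive at that point, and is at least $-CH$. It therefore attains its minimum on $\Sigma$. So $\ell$ is a supporting plane of $\tilde U$ at a point of $\Omega$, raised by at most $CH$, and it is feasible by Lemma~\ref{lem:smooth}(b). Adding all such planes to $\hat M$ gives a menu with utility $U'$.

Each rectangle raises revenue by at least $J_jc_2\rho X/2$. Let $X_P$ be the sum of these lower bounds over the column above $P$. The $X_P$ are independent, $\E X_P\ge c\sqrt{L\log L}$, and $\E X_P^2\le CL^2$ by Minkowski's inequality. There are at least $c/\rho$ columns. By \eqref{eq:ind}, there is $c_3>0$ such that the total gain over $\hat M$ is at least $c_3\sqrt{NH\log N}$, except with probability $\exp(-c/(\rho L))$. Hence this holds for all $H\in\mathcal H$ at once, except with probability $\exp(-N^{1/12})$.

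\paragraph{Step 3: choosing the bandwidth.}
Let $\phi=\sum_{H\in\mathcal H}\partial\psi_H/\sqrt{NH}$. Then $\|\phi\|_\infty\le CN^{-1/6}$, and by \eqref{eq:var},
\[
V(\phi)\le C\sum_{H,H'\in\mathcal H}\frac{\min\{H,H'\}}{\sqrt{HH'}}\le C|\mathcal H| .
\]
Note that $|\mathcal H|$ is of order $\log N$. By \eqref{eq:bern}, $\G(\phi)\ge-\frac12c_3|\mathcal H|\sqrt{\log N}$ except with probability $2e^{-c(\log N)^2}$. In that case some $H\in\mathcal H$ has $\G(\partial\psi_H)\ge-\frac12c_3\sqrt{NH\log N}$.

Since $NH^2\le1$, inequality \eqref{eq:hat} and Step 2 show that $M$ can be improved by $N^{1/6}$, except with probability $3e^{-c(\log N)^2}$. Apply Lemma~\ref{lem:net} with $\kappa=0$ and with $k$ a small multiple of $\log N$.
\end{proof}

\subsection{Adding a Given Number of Items}\label{app:add}

From now on, $n\ge3$.

\begin{lemma}\label{lem:add}
There is $C_0$ with the following property. Let $M$ be an admissible menu of size $k$, and let $k^{C_0}\le m\le K$. Except with probability $3\exp(-k^{-C_0}m^{1-2/n})$, the seller can raise $R_N(M)$ by at least $k^{-C_0}N^{1/3}m^\gamma$ by adding at most $m$ items.
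\end{lemma}

\begin{proof}
We write $\approx$ for equality up to factors $k^{\pm C}$. This absorbs constants, as $k\ge2$. Replacing $m$ by $k^{-C}m$ affects only the value of $C_0$. So we may assume $m\le k^{-C}K$, for a constant $C$ that is as large as needed.

\paragraph{Step 1: selecting a boundary.}
By (A2), each vertical line over $Z$ has a kink between two items whose prices $p^-<p_0/2$ and $p^+>p_0/4$ satisfy $J=p^+-p^-\ge p_0/(4k)$. Some pair of items $\ell_0,\ell_1$ plays this role for a set of $z$ with measure at least $|Z|/k^2$. Write $\ell_1-\ell_0=J(y-Y(z))$.

The set of $z\in Z$ with $U_M=\ell_0=\ell_1$ at $(Y(z),z)$ is convex, and by (A2) these points lie in $B$. A convex subset of $Z$ with volume $\upsilon$ contains a ball of radius $c\upsilon$. So this set contains a cube $Z'$ with side $\delta\approx1$, and we may take $\delta\le J/(10n)$.

For a small $H$ chosen in Step 4, use the coordinates $(s,z)$ with $s=(\ell_1-\ell_0)/H$. On the cube $\mathcal C=[0,\delta]\times Z'$ we have $0\le y-Y(z)\le H/(10n)$. Hence $U_M\le\ell_0+H/10$ on $\mathcal C$.

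\paragraph{Step 2: the new items.}
Let $\beta=p_0/(4n)$. For $w\in\mathcal C$, let $\ell^w$ be the tangent plane at $w$ to
\[
\ell_0+H\bigl[1+\beta s+\tfrac{\beta}{10}(s^2+|z|^2)\bigr].
\]
It has the form $(1-\beta')\ell_0+\beta'\ell_1+H\alpha(z)$, where $\beta'=\beta(1+s_w/5)$ and $\alpha\in[1/2,2]$ on $\Delta$. Its price is at most $p_0$, so it is feasible by (A1). It exceeds $U_M$ on $\mathcal C$, and $\ell^w-U_M\le H(2-\beta|s|)$ over $\Delta$. Consequently, adding any finite set of these items raises $U_M$ by a function $\psi$ with
\begin{equation}\label{eq:band}
0\le\psi\le2H,\qquad \int_D\psi\le CH^2/J,\qquad V(\partial\psi)\le CNH,
\end{equation}
where the last bound uses \eqref{eq:var}. Among the new items, a type prefers the one whose $w$ is nearest to it in the coordinates $(s,z)$.

\paragraph{Step 3: keeping the favorable items.}
First add $\ell^w$ for all $w$ in a regular grid on $\mathcal C$ that has between $cm$ and $m/2$ points. Its spacing is $\rho\approx m^{-1/n}$. Let $\psi_0$ be the resulting increase in $U_M$.

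For the center $w$ of a grid cell at distance at least $n\rho$ from the boundary of $\mathcal C$, let $S_w$ be the set of points closer to $w$ than to any grid point. It lies between the balls of radii $\rho/4$ and $\sqrt n\rho/2$ around $w$. Choose between $cm$ and $m/2$ such centers with disjoint $S_w$. Adding $\ell^w$ changes payments by a function $\phi_w$ that vanishes almost everywhere outside $S_w$ and satisfies $cJ\rho\le|\phi_w|\le CJ\rho$ almost everywhere on $S_w$.

The expected number of buyers in $S_w$ is of order $L=NH\rho^n/J\approx NH/m$. Suppose $L\ge1$. The variables $\G(\phi_w)$ are independent and centered, with variance of order $J^2\rho^2L$ and fourth moment at most $C$ times the squared variance. By H\"older's inequality, $\E\,\G(\phi_w)_+\ge cJ\rho\sqrt L$. Add exactly those $\ell^w$ with $\G(\phi_w)>0$. By \eqref{eq:ind}, except with probability $e^{-cm}$,
\[
\sum_w\G(\phi_w)_+\ \ge\ \Gamma:=c\,mJ\rho\sqrt L\ \approx\ \sqrt{NH}\,m^{1/2-1/n}.
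\]
By \eqref{eq:cost} and \eqref{eq:band}, revenue then rises by at least $\Gamma+\G(\partial\psi_0)-CNH^2/J$.

\paragraph{Step 4: choosing the width.}
Take $H=k^{-C'}(m^{1-2/n}/N)^{1/3}$, which is at most $N^{-1/(n+1)}$. Choose $C'$ so large that $CNH^2/J\le\Gamma/4$. Then $\Gamma\approx N^{1/3}m^\gamma$ and $L\approx(K/m)^{2(n+1)/(3n)}$. So $L\ge1$ by our assumption on $m$.

Both $\Gamma^2/(NH)$ and $\Gamma$ are at least $k^{-C}m^{1-2/n}$. By \eqref{eq:bern}, $|\G(\partial\psi_0)|\le\Gamma/4$ except with probability $2\exp(-k^{-C}m^{1-2/n})$. The gain is then at least $\Gamma/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:costs}]
Let $m=N^{\varepsilon/2}$ and $k=N^{c\varepsilon}$, where $c(C_0+1)<1/6$. We have $1-2/n\ge1/3$. By Lemma~\ref{lem:add}, each admissible menu of size at most $k$ can be improved by $N^{1/3-\varepsilon/6}$ with $m$ further items, except with probability $3\exp(-k^{-C_0}N^{\varepsilon/6})\le N^{-C_1k}$. The improved menu costs at most $\kappa(m+k)\le2N^{1/3-\varepsilon/2}$. Apply Lemma~\ref{lem:net}.
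\end{proof}

\subsection{The Growth Law}\label{app:law}

It remains to bound what \emph{any} menu can gain from sampling noise. We use the theorem of Bronshtein (1976): for $\epsilon\leq1$, the convex functions on a fixed cube in $\R^n$ with a given bound on their values and Lipschitz constants have an $\epsilon$-net in the sup norm with at most $\exp(C\epsilon^{-n/2})$ elements. Let $\B$ be the unit ball.

\begin{lemma}\label{lem:ball}
Let $\mu,s\in[N^{-C},N^C]$ and $1\le k\le\infty$. Consider a Poisson process on $\B$ with intensity at most $\mu$, and let $\G$ and $V$ refer to this process. Except with probability $e^{-(\log N)^2}$, every convex $W$ on $3\B$ with $|W|\le s$, $|\partial W|\le n$, and at most $k$ affine pieces satisfies
\[
\G(\partial W)\le(\log N)^{C}\Bigl(1+\sqrt{\mu s}\,\min\{k,\mu s\}^{1/2-1/n}\Bigr).
\]
For $k=\infty$, no restriction on the pieces is imposed.
\end{lemma}

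\begin{proof}
On $2\B$, each $W$ is $2s$-Lipschitz, so $|\partial W|\le J:=\min\{n,2s\}$ there. Let $\delta_j=s4^{-j}$ and $\lambda^2=\mu Js$. For $j\ge1$, the class has a $\delta_j$-net on $2\B$ whose cardinality has logarithm at most $C\min\{2^{jn},kj\}$. The first bound is Bronshtein's, applied to Lipschitz convex extensions. The second comes from rounding the coefficients of the pieces. Let $W_j$ be a net element within $\delta_j$ of $W$.

Let $e$ be the vertical unit vector. On $\B$, put $\tau_0=J$ and
\[
\tau_j(v)=\min\Bigl\{\tau_{j-1}(v),\ \inf_{0<h\le1}\frac{W_j(v+he)-W_j(v)+2\delta_j}{h}\Bigr\}.
\]
By convexity, $\tau_0\ge\tau_1\ge\dots\ge\partial W$, and $\tau_j(v)\le\partial W(v+he)+4\delta_j/h$ for $j\geq1$ and all $h\in(0,1]$.

Let $r_j=\tau_j-\partial W\in[0,2J]$. For $j\ge1$ and $x\ge8\delta_j$, take $h=8\delta_j/x$. If $r_j(v)>x$, then $\partial W(v+he)-\partial W(v)>x/2$. This difference integrates to at most $2Jh$ on each vertical chord, so $|\{r_j>x\}|\le CJ\delta_j/x^2$. Integrating against $2x\,dx$, and using $J/\delta_j\le2\cdot4^j$, gives
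\[
V(r_j)\le C\lambda^24^{-j}(j+1).
\]
This bound is immediate for $j=0$.

For any $j_0\ge0$,
\[
\G(\partial W)=\G(\tau_0)-\sum_{j=1}^{j_0}\G(\tau_{j-1}-\tau_j)-\G(r_{j_0}).
\]
We take $j_0=O(\log N)$ and bound the three parts in turn.

By \eqref{eq:bern}, the first part is at most $(\log N)^CJ(1+\sqrt\mu)$. The function $\tau_{j-1}-\tau_j$ lies between $0$ and $r_{j-1}$, and it is determined by $W_1,\dots,W_j$. By \eqref{eq:low} and a union bound, simultaneously for all $W$ and $j\le j_0$,
\[
-\G(\tau_{j-1}-\tau_j)\le(\log N)^C\lambda\,2^{-j}\min\{2^{jn},k\}^{1/2}\le(\log N)^C\lambda\min\{2^{jn},k\}^{1/2-1/n}.
\]
For the last part, $r_{j_0}\ge0$, so Cauchy--Schwarz gives $-\G(r_{j_0})\le C\sqrt{\mu(j_0+1)}\,\lambda2^{-j_0}$.

If $k\ge\mu$, take the least $j_0$ with $2^{j_0n}\ge\mu$. Otherwise take the least $j_0$ with $2^{j_0}\ge\sqrt\mu$. In both cases,
\[
\G(\partial W)\le(\log N)^C\bigl(1+\lambda\min\{k,\mu\}^{1/2-1/n}\bigr).
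\]
If $s\ge1$, the claim follows from $J\le n$. If $s<1$, it follows from $\sqrt J\le\sqrt2\,s^{1/2-1/n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Write $U^*=U_{M^*}$ and $t^*=t_{M^*}$.

\paragraph{Step 1: covering the cells of $M^*$ by ellipsoids.}
The menu $M^*$ divides $D$ into finitely many polyhedral cells on which $U^*$ is affine. Write a full-dimensional cell as $P=\{\lambda_1\ge0,\dots,\lambda_l\ge0\}$, with non-constant affine $\lambda_i$, and include $-y$ among the $\lambda_i$. The types in $P$ with some $\lambda_i\notin[N^{-4},N^4]$ have total probability $O(N^{-4})$. Except with probability $O(N^{-3})$, there is no buyer among them, and they then contribute $O(1)$ to $\G(t_M-t^*)$ for every $M$.

Partition the rest of $P$ into $O((\log N)^l)$ sets on which each $\lambda_i$ varies by a factor of at most $1+1/(8\sqrt n)$. Fix one such set $T$ and a point $v_0=(y_0,z_0)\in T$. The set
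\[
E_0=\{e:\ |\nabla\lambda_i\cdot e|\le\lambda_i(v_0)\text{ for all }i\}
\]
is a symmetric convex body, with $v_0+E_0\subset P$ and $T\subset v_0+E_0/(8\sqrt n)$. By John's theorem there is a centered ellipsoid $E$ with $8E\subset E_0\subset8\sqrt nE$. Thus $T\subset v_0+E$ and $v_0+4E\subset P$. On the latter set, $|y|\in[|y_0|/2,\,3|y_0|/2]$. The volume $|E|$ lies between $N^{-C}$ and $N^C$.

\paragraph{Step 2: bounding the noise.}
Map $v_0+E$ affinely onto $\B$, preserving the upward vertical direction. Let $b$ be half the length of the central vertical chord of $E$. For a menu $M$, the function $(U_M-U^*)/b$ becomes a convex function $W$ on $4\B$. It has at most $|M|$ pieces, and $\partial W=t_M-t^*$.

Suppose $d(M,M^*)\le d$. A convex function satisfies $\sup_{3\B}|W|\le C\int_{4\B}|W|$ (Evans and Gariepy, 1992, Section 6.3). Vertical chords of $4E$ have length at most $8b$, and $|U_M-U^*|=|y|\,|u_M-u_{M^*}|$. Hence
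\[
\sup_{3\B}|W|\le\frac{C}{b|E|}\int_{v_0+4E}|U_M-U^*|\le\frac{C|y_0|\,d}{|E|}=:s .
\]
The buyers in $T$ have intensity at most $\mu=CN|E|\,|y_0|^{-(n+1)}$ on $\B$. Since $|y_0|\ge1/n$, we get $\mu s\le CNd$.

Apply Lemma~\ref{lem:ball} to every $T$, every power of two $d\in[1/N,C]$, and every $k$ that is a power of two up to $N$ or is infinite. Summing over $T$, we find that with probability $1-O(N^{-3})$, every menu satisfies
\[
\G(t_M-t^*)\le(\log N)^C\sqrt{Nd}\,\min\{|M|,Nd\}^{1/2-1/n},\qquad d=\max\{d(M,M^*),1/N\}.
\]

\paragraph{Step 3: part (i).}
By \eqref{eq:soc}, $R_N(M)-R_N(M^*)\le\G(t_M-t^*)-cN\,d(M,M^*)^2$. Insert the bound of Step 2 and maximize over $d$. Bounding the minimum by $|M|$ gives $(\log N)^CN^{1/3}|M|^\gamma$. Bounding it by $Nd$ gives $(\log N)^CN^{(n-1)/(n+1)}$, which equals $(\log N)^CN^{1/3}K^\gamma$. This proves the upper bound, in fact for all $k\ge1$.

The menu $M^*$ is admissible and has constant size. Apply Lemma~\ref{lem:add} to it for every power of two $m\in[(\log N)^7,K]$. The failure probabilities sum to $O(N^{-2})$, and the lower bound follows.

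\paragraph{Step 4: parts (ii) and (iii).}
Note that $1-\gamma=(n+4)/(3n)$. Let $k_0=\min\{(N/\kappa^3)^{n/(n+4)},K\}$, so that $\kappa k_0\le N^{1/3}k_0^\gamma$. The two terms in this minimum agree at $\kappa=N^{-1/(n+1)}$. Let $k$ be the size of an optimal menu.

We first show $k\ge k_0/(\log N)^C$. This is trivial unless $k_0$ exceeds a large power of $\log N$. In that case, for a small constant $\epsilon$, part (i) provides a menu of size at most $\epsilon k_0$ whose profit exceeds $R_N(M^*)$ by at least
\[
(c\epsilon^\gamma-\epsilon)N^{1/3}k_0^\gamma\ \ge\ c'N^{1/3}k_0^\gamma,
\]
where $c'>0$. The optimal menu does at least as well. The upper bound in (i) then gives $k\ge k_0/(\log N)^C$.

Finally, let $0<\kappa\le N^{1/3}$. Comparing the optimal menu with $M^*$ gives $\kappa(k-|M^*|)\le(\log N)^CN^{1/3}k^\gamma$. So either $k\le2|M^*|$ or $k\le(\log N)^C(N/\kappa^3)^{n/(n+4)}$. As $N/\kappa^3\ge1$, the second bound holds in both cases.
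\end{proof}

\section{Strictly Simple Populations}\label{app:example}

\begin{proof}[Proof of Proposition~\ref{prop:open}]
Let $\bar r(\omega)=1/\max_i\omega_i\in[1,n]$. For a menu $M$ with utility $u$, let $x(r,\omega)=\partial_ru(r\omega)\in[0,1]$. Integration by parts along rays gives
\[
\REV(M)=\iint_0^{\bar r}x\,\varphi\,dr\,d\omega,\qquad
\varphi(r,\omega)=r^nf(r\omega)-\int_r^{\bar r}s^{n-1}f(s\omega)\,ds .
\]

\paragraph{Step 1: the populations.}
Let $f_0$ be proportional to $\min\{1,(2r)^{-(n+1)}\}+\beta(\omega)(r-\tfrac12)_+$, where
\[
\beta(\omega)=\frac{2^{-(n+1)}/\bar r}{\int_{1/2}^{\bar r}s^{n-1}(s-\frac12)\,ds}.
\]
This density is positive and Lipschitz, and $\beta$ is chosen so that $\varphi_0(\frac12,\omega)=0$ for all $\omega$. Moreover, $\partial_r\varphi_0=r^{n-1}((n+1)f_0+r\partial_rf_0)$ is non-negative and is at least $c$ for $r\ge1/4$.

Let $f$ be a density within $\epsilon$ of $f_0$ in the norm $\|\cdot\|_\infty+\mathrm{Lip}(\cdot)$. Then $\varphi-\varphi_0$ and its derivative in $r$ are $O(\epsilon)$. For small $\epsilon$, there is therefore $p=\frac12+O(\epsilon)$ such that
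\[
\int\varphi(p,\omega)\,d\omega=0,\qquad |\varphi(p,\omega)|\le C\epsilon,\qquad \frac{\varphi(r,\omega)-\varphi(p,\omega)}{r-p}\ge c_0>0 ,
\]
with constants independent of $\epsilon$.

Let $M^*$ offer the grand bundle at price $p$, so that $x^*=\mathbf 1\{r>p\}$. Given $M$, put
\[
I=\iint|x-x^*|\,|r-p|\,dr\,d\omega,\qquad w(\theta)=r-p-u(\theta).
\]
Note that $\int_0^{\bar r}(x^*-x)\,dr=w(\bar r\omega)$, and that $x^*-x$ has the sign of $r-p$. Hence, for every constant $b$,
\begin{equation}\label{eq:loss}
\REV(M^*)-\REV(M)\ \ge\ c_0I-C\epsilon\int|w(\bar r\omega)-b|\,d\omega .
\end{equation}

\paragraph{Step 2: $w$ is nearly constant at the top.}
The function $w$ is non-decreasing in each $\theta_i$, and $\sum_i\theta_i\,\partial w/\partial\theta_i=r(1-x)$. On the box $B_j=\{\theta\in\Theta:\theta_j\ge3/4\}$ we have $r-p\ge1/8$.

In one variable, $\int_\alpha^1|w-w(1)|\le\int_\alpha^1s\,|w'(s)|\,ds$ for $\alpha\ge0$. Averaging over one coordinate at a time, we find that the mean $b_j$ of $w$ on $B_j$ satisfies
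\[
\int_{B_j}|w-b_j|\ \le\ 2\int_{B_j}\sum_i\theta_i\frac{\partial w}{\partial\theta_i}\ \le\ CI .
\]
All the boxes contain $[3/4,1]^n$, so the $b_j$ differ by at most $CI$. Their union is $\{r\ge3\bar r/4\}$, and on it $|w(\bar r\omega)-w(r\omega)|\le\int_{3/4}^{\bar r}(1-x)\,ds$. Averaging over $r$ gives $\int|w(\bar r\omega)-b_1|\,d\omega\le CI$. For small $\epsilon$, the right-hand side of \eqref{eq:loss} with $b=b_1$ is thus at least $c_0I/2$.

\paragraph{Step 3: the second-order condition.}
On each ray, $\max_r|u-u_{M^*}|\le\int|x-x^*|\,dr$. Since $|x-x^*|\le1$,
\[
\int|x-x^*|\,|r-p|\,dr\ \ge\ \frac14\Bigl(\int|x-x^*|\,dr\Bigr)^2 .
\]
Jensen's inequality gives $I\ge c\,d(M,M^*)^2$, which proves \eqref{eq:soc}.
\end{proof}

\section*{References}
\begin{description}[font=\normalfont,itemsep=1pt]
\item Ajtai, M., J. Koml\'os, and G. Tusn\'ady (1984). On optimal matchings. \emph{Combinatorica} 4.
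\item Armstrong, M. (1996). Multiproduct nonlinear pricing. \emph{Econometrica} 64.
\item Babaioff, M., Y. A. Gonczarowski, and N. Nisan (2017). The menu-size complexity of revenue approximation. \emph{STOC}.
\item Bronshtein, E. M. (1976). $\varepsilon$-entropy of convex sets and functions. \emph{Siberian Mathematical Journal} 17.
\item Caffarelli, L. A. (1992). Boundary regularity of maps with convex potentials. \emph{Communications on Pure and Applied Mathematics} 45.
\item Daskalakis, C., A. Deckelbaum, and C. Tzamos (2017). Strong duality for a multiple-good monopolist. \emph{Econometrica} 85.
\item Dughmi, S., L. Han, and N. Nisan (2014). Sampling and representation complexity of revenue maximization. \emph{WINE}.
\item Evans, L. C., and R. F. Gariepy (1992). \emph{Measure Theory and Fine Properties of Functions}. CRC Press.
\item Gonczarowski, Y. A. (2018). Bounding the menu-size of approximately optimal auctions via optimal-transport duality. \emph{STOC}.
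\item Gonczarowski, Y. A., and S. M. Weinberg (2021). The sample complexity of up-to-$\varepsilon$ multi-dimensional revenue maximization. \emph{Journal of the ACM} 68.
\item Han, Q., and J. A. Wellner (2016). Multivariate convex regression: global risk bounds and adaptation. arXiv:1601.06844.
\item Hart, S., and N. Nisan (2019). Selling multiple correlated goods: revenue maximization and menu-size complexity. \emph{Journal of Economic Theory} 183.
\item Kim, J., and D. Pollard (1990). Cube root asymptotics. \emph{Annals of Statistics} 18.
\item Kur, G., F. Gao, A. Guntuboyina, and B. Sen (2020). Convex regression in multidimensions: suboptimality of least squares estimators. arXiv:2006.02044.
\item Lahr, P., and A. Niemeyer (2024). Extreme points in multi-dimensional screening. arXiv:2412.00649.
\item Lahr, P., A. Niemeyer, and M. Pycia (2026). Complex menus in discriminatory pricing. arXiv:2611.07128.
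\item Last, G., and M. Penrose (2017). \emph{Lectures on the Poisson Process}. Cambridge University Press.
\item Lin, T., Y. Shi, and H. Xie (2026). Computing near-optimal auctions with linear-size menus. arXiv:2612.30903.
\item Manelli, A. M., and D. R. Vincent (2007). Multidimensional mechanism design: revenue maximization and the multiple-good monopoly. \emph{Journal of Economic Theory} 137.
\item Myerson, R. B. (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6.
\item Psomas, A., A. Schvartzman, and S. M. Weinberg (2019). Smoothed analysis of multi-item auctions with correlated values. \emph{EC}.
\item Riley, J., and R. Zeckhauser (1983). Optimal selling strategies: when to haggle, when to hold firm. \emph{Quarterly Journal of Economics} 98.
\item Schneider, R. (2014). \emph{Convex Bodies: The Brunn--Minkowski Theory}, second edition. Cambridge University Press.
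\end{description}

\end{document}
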